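# Nonperturbative time evolution of the nonlocal Luttinger model with a temperature profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the evolution of the Luttinger model with nonlocal interactions from a smooth temperature step, without expanding in the temperature difference. At finite times, only the first order of that expansion was known. When a tanh profile is coupled to the plasmon energy density, we obtain the energy density, the heat current and the fermion two-point function in closed form, for all times, all temperatures and all smooth short-range potentials. When it is coupled to the fermion energy density, we find that the initial state can cease to exist at large temperature ratios. We give the optimal stability condition in terms of the extreme temperatures and velocities, and an explicit solution that converges geometrically whenever this condition holds. For general smooth steps we prove convergence to the nonequilibrium steady state and determine its rate. The heat current is universal exactly when the plasmon dispersion is monotone, and an Airy front replaces the rigid front of the conformal model.

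## I. Introduction

Heat transport in an isolated quantum wire can be probed by preparing the wire with a position-dependent temperature and letting it evolve. In conformal field theory (CFT), the resulting nonequilibrium steady state (NESS) carries a universal current [1]. Exact information at finite times is much harder to obtain, especially when the interactions introduce a length scale.

Langmann, Lebowitz, Mastropietro and Moosavi [2] studied this problem in the Luttinger model [3]. Their initial state is proportional to $e^{-\mathcal G}$, where $\mathcal G=\int dx\,\beta(x)\mathcal H(x)$, $\mathcal H$ is the energy density, and $\beta(x)=1/T(x)$ goes from $\beta_L$ to $\beta_R$. For local interactions they summed the series in $\epsilon=2(T_R-T_L)/(T_L+T_R)$ and found a Schwarzian derivative. This was later extended to general CFTs [4] and to counting statistics [5], by conformal transformations.

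That method does not apply to nonlocal interactions. For these, Ref. [2] gave the NESS and the evolution to first order in $\epsilon$. Moosavi [6] then derived the Euler-scale hydrodynamics, with a formal proof of its emergence. To our knowledge, no finite-time solution beyond first order has been given.

In this paper we give such a solution and derive its long-time behavior. We use two methods. Method 1 compares the nonlocal model with the local one, which is solved by the change of coordinates of Ref. [4]. Method 2 rests on the observation that, for a tanh profile, each Matsubara frequency leads to a "smooth transition" equation of the type solved by Cherskii [7]. A scalar Riemann–Hilbert problem has also recently been used for inhomogeneous XX chains [8].

We set $\hbar=k_B=v_F=1$ and consider

$$
H=\sum_{r=\pm}\int dx :\!\psi_r^+(-ir\partial_x)\psi_r^-\!:+\lambda\int dx\,dy\,V(x-y)\rho(x)\rho(y),
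$$

where $\rho=\rho_++\rho_-$ and $\rho_r=\;:\!\psi_r^+\psi_r^-\!:$. The potential $V$ is a real, even Schwartz function with $v(p)^2\equiv1+2\lambda\hat V(p)/\pi>0$. The plasmon dispersion is $\omega(p)=pv(p)$. The profile $\beta$ is smooth with $\inf\beta>0$, and $\beta'$ is a Schwartz function. We write $X$ for multiplication by $x$ and $D=-i\partial_x$, and we regard $\beta=\beta(X)$, $v=v(D)$ and $\omega=\omega(D)$ as operators.

By bosonization [3], the plasmon fields

$$
\chi_r=\sqrt{\pi/2}\,\bigl[v\rho+r(\rho_+-\rho_-)\bigr]
$$

have as commutator the kernel of $\Omega=\sigma\omega$, where $\sigma=\mathrm{diag}(1,-1)$. They evolve as $\chi(t)=e^{-i\Omega t}\chi$.

With nonlocal interactions, the energy density is not unique. We treat both the *plasmon* and the *fermion* energy density,

$$
\mathcal H_0=\tfrac12(\chi_+^2+\chi_-^2),\qquad 
\mathcal H_1=\pi(\rho_+^2+\rho_-^2)+\lambda\rho\,(V*\rho).
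$$

Both integrate to $H$ up to a constant, and they coincide for local interactions. Reference [2] uses $\mathcal H_1$. For $\mathcal H_\kappa$, $\kappa=0,1$, one has $\mathcal G=\frac12\langle\chi,M\chi\rangle$ with

$$
M=\beta+\kappa RP,\qquad R=\tfrac12\bigl(v^{-1}\beta v+v\beta v^{-1}\bigr)-\beta, \tag{1}
$$

where $P$ projects onto $(1,1)/\sqrt2\in\mathbb C^2$. We call the profile *stable* if $M\ge c>0$, which is automatic for $\kappa=0$. If $M$ has a negative direction, then $\mathcal G$ is unbounded below on coherent states and there is no Gibbs state.

For a stable profile, $A=\Omega M$ is self-adjoint in the scalar product $\langle\cdot,M\cdot\rangle$. Since $e^{\mathcal G}\chi e^{-\mathcal G}=e^{-A}\chi$, the Kubo–Martin–Schwinger condition gives the two-point function $(1-e^{-A})^{-1}\Omega=\Gamma+\Omega/2$, where

$$
\Gamma=h(A)M^{-1}=\sum_{\nu\in2\pi\mathbb Z}(A-i\nu)^{-1}\Omega,\qquad h(z)=\frac z2\coth\frac z2 . \tag{2}
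$$

The sum is symmetric and converges on Schwartz functions. Its $\nu=0$ term is $M^{-1}$. We work directly on the line and *define* the initial state as the centered Gaussian state with covariance (2).

For constant $\beta=\beta_a$, $a\in\{L,R\}$, the covariance is $\Gamma_a=|\omega|/2+e_a(D)$ with $e_a=|\omega|/(e^{\beta_a|\omega|}-1)$. We set

$$
N=\Gamma-\Gamma_R,\qquad n(p)=e_L(p)-e_R(p).
$$

Then $n$ is a Schwartz function and $n(0)=T_L-T_R$. A quadratic observable differs from its equilibrium value at $T_R$ by

$$
\delta O(x,t)=\sum_{r,r'}\int\frac{dp\,dq}{2\pi}\,o_{rr'}(p,q)\,N_{rr'}(p,q)\,e^{i(p-q)x-i[r\omega(p)-r'\omega(q)]t}, \tag{3}
$$

where $N(p,q)$ is the momentum kernel of $N$. We allow any smooth vertex $o$ whose derivatives of all orders are polynomially bounded. The energy density $E$ and the heat current $J$ have the vertices

$$
o^E_{rr'}=\frac{\delta_{rr'}}2+\kappa\frac{[v(p)-v(q)]^2}{8v(p)v(q)},\qquad 
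o^J_{rr'}=\frac{r\omega(p)-r'\omega(q)}{p-q}\,o^E_{rr'} .
$$

Fermions are exponentials of the boson fields. Hence $S_r=\langle\psi_r^+(x+\xi,t+\tau)\psi_r^-(x,t)\rangle$ equals its equilibrium value at $T_R$ times $e^{-\delta O}$, with

$$
o_{r_1r_2}=\pi c_{r_1}(p)\overline{c_{r_2}(q)},\qquad 
c_{r'}(p)=\Bigl[\frac1{v(p)}+rr'\Bigr]\frac{e^{i[p\xi-r'\omega(p)\tau]}-1}{2ip}. \tag{4}
$$

Section II treats the NESS. Sections III and IV give the finite-time solutions, and Sec. V the approach to the NESS. The proofs are in Sec. VI and the Appendix.

## II. Nonequilibrium steady state

Fix $\delta>0$ and put $\alpha=\pi\delta/2$, $\theta_R(x)=[1+\tanh(x/\delta)]/2$ and $\theta_L=1-\theta_R$. Let $\mathcal S$ denote the operators with Schwartz kernels. Our first result says that the initial state consists of two equilibria and a remainder localized in both position and momentum.

**Proposition.** *For every stable profile and $\kappa=0,1$,*

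$$
N=\theta_L(X)\,n(D)+Z,\qquad Z\in\mathcal S. \tag{5}
$$

*Consequently, for a Schwartz function $K$ with $K_{rr'}(p,p)=\delta_{rr'}n(p)$,*

$$
N(p,q)=\frac{i}{2\pi}\,\frac{K(p,q)}{p-q+i0}. \tag{6}
$$

In particular, (3) is finite and needs no renormalization.

**Theorem 1.** *Let the profile be stable, and suppose that $\{p:|\omega'(p)|=|\zeta|\}$ has measure zero. If $t\to\infty$ with $x/t\to\zeta$, then*

$$
\delta O(x,t)\to\sum_r\int_{r\omega'(p)>\zeta}\frac{dp}{2\pi}\,o_{rr}(p,p)\,n(p). \tag{7}
$$

Thus plasmons with group velocity above $\zeta$ have temperature $T_L$, and the others have temperature $T_R$. This is the prediction of the hydrodynamics of Ref. [6], here proved for the microscopic state at arbitrary $\epsilon$.

The NESS is the case $\zeta=0$. Its current is

$$
J_\infty=\int_0^\infty\frac{dp}{2\pi}|\omega'|\,n
=\frac{\pi}{12}(T_L^2-T_R^2)+\frac1\pi\int_{p>0,\ \omega'<0}dp\,|\omega'|\,n . \tag{8}
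$$

The function $n$ has the strict sign of $T_L-T_R$. For $T_L\neq T_R$, the universal value therefore holds *if and only if* $\omega$ is monotone, which was assumed in Ref. [2]. Otherwise $|J_\infty|$ is strictly larger.

Both cases occur for the potential used in Ref. [2],

$$
V(x)=\frac{\pi}{4a\cosh(\pi x/2a)},\qquad v(p)^2=1+\frac{\lambda}{\cosh ap}. \tag{9}
$$

Here $\omega'$ has the sign of $2-\lambda(ap\tanh ap-2)/\cosh ap$. This is positive for $\lambda=0.6$, and negative at $ap=3$ for $\lambda=25$.

## III. Finite-time results: Plasmon energy density

We now take the tanh profile of Ref. [2], $\beta=\beta_L\theta_L+\beta_R\theta_R$. For $\nu\in2\pi\mathbb Z\setminus\{0\}$, define with principal logarithms

$$
\ell_a(p)=\log\Bigl[1+\frac{i\beta_a\omega(p)}{\nu}\Bigr],\qquad \ell=\ell_R-\ell_L,\qquad \bar\ell=\tfrac12(\ell_L+\ell_R),
$$

$$
\Theta_\nu(p)=\frac{\alpha}{2\pi i}\,\mathrm{PV}\!\int dk\,\bigl[\coth\alpha(p-k)+\tanh\alpha k\bigr]\,\ell(k).
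$$

Then set

$$
F_\nu(p,q)=-\frac{\omega(p)\omega(q)}{\nu^2}\,e^{\Theta_\nu(q)-\Theta_\nu(p)-\bar\ell(p)-\bar\ell(q)},\qquad
F_0(p,q)=T_LT_R\Bigl(\frac{T_L}{T_R}\Bigr)^{i\delta(p-q)/2}. \tag{10}
$$

**Theorem 2.** *Let $\kappa=0$. For every $V$ as above and all $T_L,T_R,\delta>0$, the sum $F=\sum_\nu F_\nu$ converges absolutely and locally uniformly, and*

$$
K_{rr'}(p,q)=\delta_{rr'}\,(\beta_R-\beta_L)\,\frac{\alpha(p-q)}{\sinh\alpha(p-q)}\,F(p,q). \tag{11}
$$

*In particular, for all $x$ and $t$,*

$$
E(x,t)=\frac{E_L+E_R}2+\frac{i\delta(\beta_R-\beta_L)}{8\pi}\,\mathrm{PV}\!\int dp\,dq\;
\frac{F(p,q)\,e^{i(p-q)x}}{\sinh\alpha(p-q)}\cos\bigl([\omega(p)-\omega(q)]t\bigr), \tag{12}
$$

$$
J(x,t)=\frac{\delta(\beta_R-\beta_L)}{8\pi}\int dp\,dq\;
\frac{F(p,q)\,e^{i(p-q)x}}{\sinh\alpha(p-q)}\,\frac{\omega(p)-\omega(q)}{p-q}\,\sin\bigl([\omega(p)-\omega(q)]t\bigr), \tag{13}
$$

*where $E_{L,R}$ are the equilibrium energy densities. The fermion two-point function follows from (3), (4), (6) and (11).*

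These formulas contain all orders in $\epsilon$ and in $\lambda$. They are the nonlocal counterpart of the Schwarzian formula.

There are two simple checks. On the diagonal, $(\beta_R-\beta_L)F(p,p)=n(p)$, as the Proposition requires. For $\beta_L=\beta_R=\beta$ one has $\Theta_\nu=0$ and

$$
F(p,q)=\omega(p)\omega(q)\,\frac{\coth[\beta\omega(q)/2]-\coth[\beta\omega(p)/2]}{2\beta[\omega(p)-\omega(q)]}, \tag{14}
$$

which is, up to normalization, the thermal factor in the first-order formula of Ref. [2].

## IV. Finite-time results: Fermion energy density

For $\kappa=1$, which is the state of Ref. [2], stability is not automatic. It is governed by

$$
\eta=\frac{\beta_{\max}-\beta_{\min}}{\beta_{\min}}\;\frac{(v_{\max}-v_{\min})^2}{4v_{\max}v_{\min}},
$$

where max and min denote suprema and infima. For the tanh profile, $\eta<1$ means

$$
|\epsilon|<\frac{4v_{\max}v_{\min}}{v_{\max}^2+v_{\min}^2}.
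$$

Let $g_\nu=(\omega\beta-i\nu)^{-1}\omega$, with $g_0=\beta^{-1}$, and let $\bar g_\nu=(g_\nu+g_{-\nu})/2$. For the tanh profile we will show that

$$
g_\nu(p,q)=\frac12\sum_a\frac{\omega(p)}{\beta_a\omega(p)-i\nu}\,\delta(p-q)
+\frac{i\alpha(\beta_R-\beta_L)}{2\pi}\,\mathrm{PV}\frac{F_\nu(p,q)}{\sinh\alpha(p-q)} . \tag{15}
$$

Directly from (1), the same profile gives

$$
R(p,q)=\frac{\alpha(\beta_R-\beta_L)}{2\pi i\sinh\alpha(p-q)}\,\frac{[v(p)-v(q)]^2}{2v(p)v(q)}. \tag{16}
$$

**Theorem 3.** *Let $\kappa=1$.*

*(a) Every profile with $\eta<1$ is stable.*

*(b) For every stable profile,*

$$
\Gamma_{rr'}=\Gamma_{rr'}\big|_{\kappa=0}-\frac12\sum_\nu g_{r\nu}\,R\,(1+\bar g_\nu R)^{-1}g_{r'\nu}. \tag{17}
$$

*If $\eta<1$, replacing the inverse by the first $k$ terms of its geometric series changes $\delta O$ by at most $C\eta^k$. The constant is independent of $k$, $x$ and $t$.*

*(c) The condition in (a) is optimal. For any values $v_{\min}\le1\le v_{\max}$ and $\beta_{\min},\beta_{\max}$ with $\eta>1$, there are a potential and a tanh profile with these extreme values for which $M$ has a negative direction.*

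*(d) For the potential (9) with any $\lambda\ne0$, and the tanh profile with $\delta<2a/\pi$, $M$ has a negative direction once the temperature ratio is large enough.*

The inequality $\eta<1$ is Strang's condition for positivity of the symmetrized product of two positive matrices [9]. Part (c) shows that it remains sharp for functions of position and momentum. Part (b) shows that it also guarantees convergence of the solution.

For the tanh profile, every term of (17) is explicit by (15) and (16), and each contains all orders in $\epsilon$. If the profile is stable but $\eta\ge1$, the inverse is still given by Fredholm's convergent series, since $\bar g_\nu R$ is trace class.

For (9) with $\lambda=0.6$, the value used in the figures of Ref. [2], $\eta\approx0.014$ at temperature ratio $2$, and $\eta<1$ up to a ratio of about $73$. The ranges and the width used in those figures satisfy $\delta<2a/\pi$. By (d), that initial state does not exist at all temperature ratios, in contrast to the local case.

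## V. Relaxation and fronts

Let $\delta O_\infty$ be the limit (7) for $\zeta=0$. Label the pairs $(r_j,p_j)$ with $r_j=\pm$ and $\omega'(p_j)=0$ by an index $j$, and put

$$
\omega_j=r_j\omega(p_j),\qquad 
a_j=|\omega''(p_j)|^{-1/2}\,e^{i[p_jx-\omega_jt-(\pi/4)\,\mathrm{sgn}(r_j\omega''(p_j))]} .
$$

**Theorem 4.** *Consider any stable profile and $\kappa=0,1$.*

*(a) If $\omega'>0$ and $c<\inf\omega'$, then $\delta O-\delta O_\infty=O(t^{-m})$ for every $m$, uniformly in $|x|\le ct$.*

*(b) If all zeros of $\omega'$ are simple, then at fixed $x$, with $C(x)$ independent of $t$,*

$$
\delta O-\delta O_\infty=\frac1t\Bigl[C(x)+\sum_{\omega_j\neq\omega_k}o_{r_jr_k}(p_j,p_k)\,N_{r_jr_k}(p_j,p_k)\,a_j\bar a_k\Bigr]+O(t^{-2}). \tag{18}
$$

*(c) Suppose that $v_0\equiv v(0)>1$, that $|\omega'(p)|<v_0$ for $p\ne0$, and that $\gamma\equiv-\omega'''(0)/2>0$. Then, for every $y\in\mathbb R$,*

$$
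\lim_{t\to\infty}(\gamma t)^{1/3}\,\delta O\bigl(v_0t+y(\gamma t)^{1/3},t\bigr)=(T_L-T_R)\,o_{++}(0,0)\int_y^\infty \mathrm{Ai}(s)^2\,ds . \tag{19}
$$

The heat current thus loses its universal value exactly when $\omega'$ changes sign, and simple sign changes also produce oscillating $1/t$ tails. For the tanh profile, Theorems 2 and 3 give their amplitudes.

Part (c) applies to (9) with $\lambda=0.6$. One has $o_{++}(0,0)=1/2$ for $E$ and $v_0/2$ for $J$. In the local model the front is rigid and keeps the Schwarzian peak forever. Here it broadens as $t^{1/3}$, forgets the shape of the profile, and has an amplitude proportional to $T_L-T_R$ rather than $T_L^2-T_R^2$. The function in (19) is the diagonal of the Airy kernel, known from fronts in free-fermion chains [10,11].

## VI. Methods

### A. Method 1

We write $\equiv$ for equality modulo $\mathcal S$. For families depending on $s\in\mathbb R$, we also require the remainder to be smooth in $s$, with the Schwartz seminorms of each derivative growing at most polynomially. We use three facts.

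1. If $f$ and $c$ are Schwartz functions, then $f(X)c(D)\equiv0$.
2. If $f'$ and $c$ are Schwartz functions, then $[f(X),c(D)]\equiv0$. Indeed, the momentum kernel is proportional to $\widehat{f'}(p-q)[c(p)-c(q)]/(p-q)$.
3. The group $U(s)=e^{isA}$ and its adjoint act continuously on Schwartz functions, with bounds polynomial in $s$ (Appendix, part 1).

Since $v-1$ is a Schwartz function, $R=\frac12v^{-1}[v,[v,\beta]]v^{-1}\equiv0$. Iterating the resolvent identity once then gives $M^{-1}\equiv\beta^{-1}$.

*Proof of the Proposition.* A superscript $0$ refers to the model with $v=1$, so that $A^0=\sigma D\beta$. A subscript $a$ refers to constant $\beta=\beta_a$, so that $A_a=\beta_a\Omega$.

Let $c=c(D)$ be a diagonal matrix of Schwartz functions. The functions $(\beta-\beta_a)\theta_a$ and $\omega(p)-p$ are Schwartz, so facts 1 and 2 give

$$
A\theta_ac\equiv\theta_acA_a,\qquad \theta_acA^0\equiv\theta_acA_a^0,\qquad A-A^0\equiv\sum_a\theta_a(A_a-A_a^0).
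$$

Note that $A_a-A_a^0$ is itself of the form $c(D)$. By Duhamel's formula and fact 3, the first two relations imply

$$
U(s)\theta_ac\equiv\theta_acU_a(s),\qquad \theta_acU^0(s)\equiv\theta_acU_a^0(s).
$$

Therefore

$$
U(s)-U^0(s)=i\int_0^sds'\,U(s-s')(A-A^0)U^0(s')\equiv\sum_a\theta_a\bigl[U_a(s)-U_a^0(s)\bigr]. \tag{20}
$$

The remainder vanishes at $s=0$, so its even part is $O(s^2)$ in $\mathcal S$.

Next we use the representation

$$
h(z)=1+\int_{\mathbb R}ds\,w(s)(1-\cos sz),\qquad w(s)=\frac{\pi}{2\sinh^2\pi s}. \tag{21}
$$

It follows by expanding $w$ in powers of $e^{-2\pi|s|}$, which gives the partial fraction series of $h$. Since $w$ has a double pole and decays exponentially, the even part of the remainder in (20) is integrable against $w$ in $\mathcal S$. Also, (21) and fact 3 show that $h(A)$ preserves Schwartz functions. Using $M^{-1}\equiv\beta^{-1}$ and facts 1 and 2, we obtain

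$$
\Gamma-\Gamma^0\equiv\bigl[h(A)-h(A^0)\bigr]\beta^{-1}\equiv\sum_a\theta_a(\Gamma_a-\Gamma_a^0). \tag{22}
$$

It remains to treat $\Gamma^0=\beta^{-1}h(\beta D)$. In the coordinate $\phi(x)=\int_0^xT$, the operator $\beta D$ becomes $-i\partial_\phi$. By (21), the kernel of $h(D)$ is $-w$, with the pole understood as the average of the $\pm i0$ prescriptions. Hence

$$
\Gamma^0(x,x')=-T(x)T(x')\,w\bigl(\phi(x)-\phi(x')\bigr).
$$

The finite part of this kernel on the diagonal is the Schwarzian formula of Ref. [2].

Write $\phi(x)-\phi(x')=(x-x')\,\bar T(x,x')$ and $\tilde w(s)=s^2w(s)$. The function $\tilde w$ is even and Schwartz. The kernel of $\Gamma^0-\sum_a\theta_a\Gamma_a^0$ is $Q/(x-x')^2$, where

$$
Q=-\frac{T(x)T(x')}{\bar T^2}\,\tilde w\bigl((x-x')\bar T\bigr)+\sum_a\theta_a(x)\,\tilde w\bigl((x-x')T_a\bigr).
$$

The average $\bar T$ is bounded away from zero and has bounded derivatives, so $Q$ decays rapidly in $x-x'$. For $|x-x'|\le|x|/2$, the functions $T(x)$, $T(x')$ and $\bar T$ approach $T_L$ or $T_R$ rapidly as $|x|\to\infty$. The same holds with derivatives, so $Q$ is Schwartz.

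Moreover, $Q$ vanishes to second order on the diagonal, because $T(x)T(x')/\bar T^2=1+O((x-x')^2)$. Thus $\Gamma^0\equiv\sum_a\theta_a\Gamma_a^0$, and (22) gives (5). Finally, (6) follows from the momentum kernels

$$
\theta_R(p,q)=\frac{\alpha}{2\pi i\sinh\alpha(p-q-i0)},\qquad \theta_L(p,q)=-\frac{\alpha}{2\pi i\sinh\alpha(p-q+i0)}. \tag{23}
$$

∎

*Proof of Theorem 1.* We use an asymptotic velocity argument, as for spin chains in Ref. [12]. Let $\langle p\rangle=(1+p^2)^{1/2}$, and let $\tilde o$ have the kernel

$$
\tilde o_{r'r}(q,p)=\frac{o_{rr'}(p,q)}{2\pi\langle p\rangle^m\langle q\rangle^m}.
$$

For large even $m$, applying the harmonic oscillator Hamiltonian to $\tilde o$ gives a Hilbert–Schmidt operator. Hence $\tilde o$ is trace class, and (3) reads

$$
\delta O=\mathrm{Tr}\bigl[\tilde o\,W\langle D\rangle^mN\langle D\rangle^mW^*\bigr],\qquad W=e^{i(Dx-\Omega t)}. \tag{24}
$$

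By (5), $\langle D\rangle^mN\langle D\rangle^m=\theta_L(X)\,n(D)\langle D\rangle^{2m}+\tilde Z$ with $\tilde Z\in\mathcal S$.

On Schwartz functions,

$$
\frac{WXW^*}{t}=\frac{X+x}{t}-\sigma\omega'(D)\;\to\; Y=\zeta-\sigma\omega'(D).
$$

Since $Y$ is bounded, the convergence holds in the strong resolvent sense. By assumption, $0$ is not an eigenvalue of $Y$. Consequently $W\theta_L(X)W^*\to\mathbf 1(Y<0)$ and $W\langle X\rangle^{-1}W^*\to0$ strongly. The second limit implies $W\tilde ZW^*\to0$ strongly, because $\tilde Z\langle X\rangle$ is bounded.

Bounded strong convergence passes under the trace in (24), which proves (7). The same argument shows that $\delta O\to0$ as $x\to+\infty$ at fixed $t$. ∎

### B. Method 2

*Proof of Theorem 2 and Eq. (15).* Let $\nu\ne0$ and $\mu_a(p)=\beta_a\omega(p)-i\nu=-i\nu e^{\ell_a(p)}$. For the tanh profile,

$$
\omega\beta-i\nu=\mu_L(D)\theta_L(X)+\mu_R(D)\theta_R(X). \tag{25}
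$$

We invert this operator in momentum space, where $\theta_{L,R}$ act through the kernels (23).

The key identity is $\theta_L=e^{-2x/\delta}\theta_R$. It shows that, for a Schwartz function $f$, the function $\theta_Rf$ extends analytically to the strip $-2/\delta<\operatorname{Im}z<0$. The extension $\Psi$ decreases rapidly, and its top and bottom boundary values are $\Psi_{\rm t}=\theta_Rf$ and $\Psi_{\rm b}=\theta_Lf$.

Conversely, let $\Psi$ be analytic in the strip, continuous and rapidly decreasing in its closure, with Schwartz boundary values. By Cauchy's theorem, the inverse Fourier transform of $\Psi_{\rm b}$ is $e^{-2x/\delta}$ times that of $\Psi_{\rm t}$. So $\Psi$ arises as above from $f=\Psi_{\rm t}+\Psi_{\rm b}$.

The equation $(\omega\beta-i\nu)f=u$ therefore becomes the Carleman problem

$$
\mu_R\Psi_{\rm t}+\mu_L\Psi_{\rm b}=u.
$$

To factorize it, define in the strip

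$$
\log\Phi(z)=\frac{\alpha}{2\pi i}\int dk\,\bigl[\coth\alpha(z-k)+\tanh\alpha k\bigr]\ell(k). \tag{26}
$$

The period of the kernel equals the width of the strip. The Plemelj formulas thus give $\Phi_{\rm t}=e^{\Theta_\nu+\ell/2}$ and $\Phi_{\rm b}=e^{\Theta_\nu-\ell/2}$, so that

$$
b\equiv\frac{\mu_R}{\Phi_{\rm t}}=\frac{\mu_L}{\Phi_{\rm b}}=-i\nu\,e^{\bar\ell-\Theta_\nu}.
$$

The functions $\Phi^{\pm1}$ are polynomially bounded in the closed strip, and so are all derivatives of their boundary values (Appendix, part 2).

Given a Schwartz function $u$, let $\tilde\Psi$ be the strip function of $u/b$, and put $\Psi=\tilde\Psi/\Phi$. Then

$$
\mu_R\Psi_{\rm t}+\mu_L\Psi_{\rm b}=b\,(\tilde\Psi_{\rm t}+\tilde\Psi_{\rm b})=u .
$$

The solution $f=\Psi_{\rm t}+\Psi_{\rm b}$ is unique because $\omega\beta$ has real spectrum. Hence

$$
g_\nu=b\,\bigl(\mu_L^{-1}\theta_L+\mu_R^{-1}\theta_R\bigr)\,b^{-1}\omega . \tag{27}
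$$

Inserting (23) and $\mu_R^{-1}-\mu_L^{-1}=(\beta_R-\beta_L)\,\omega\, e^{-2\bar\ell}/\nu^2$ gives (15).

For $\nu=0$ one has $g_0=T(X)$, where

$$
T(x)=T_L\theta_L(x-x_0)+T_R\theta_R(x-x_0),\qquad x_0=-\frac\delta2\log\frac{T_L}{T_R}.
$$

This gives (15) with the stated $F_0$.

By part 2 of the Appendix, $|\Theta_\nu(p)|\le C(1+|p|)$ uniformly in $\nu$. Also $\operatorname{Re}\bar\ell\ge0$. Thus $F_\nu=O(\nu^{-2})$ locally uniformly.

For $\kappa=0$ the terms of (2) are $\mathrm{diag}(g_\nu,g_{-\nu})$. Summing them between test functions with disjoint compact momentum supports proves (11) for $p\ne q$. Continuity of $K$ gives it everywhere. Inserting (6) and (11) into (3) and summing over $r$ yields (12) and (13). ∎

*Proof of Theorem 3(a,b).* Let $\bar\beta=(\beta_{\max}+\beta_{\min})/2$, and let $\mathrm{ad}$ denote the commutator with $\log v$. Then

$$
R=(\cosh\mathrm{ad}-1)(\beta-\bar\beta).
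$$

Subtracting a constant from $\log v$ shows that $\|\mathrm{ad}\|\le\log(v_{\max}/v_{\min})$. Hence $\|R\|\le\eta\beta_{\min}$, which proves (a).

Let $G_0=\mathrm{diag}(g_\nu,g_{-\nu})$ and $G_1=(A-i\nu)^{-1}\Omega$ be the $\nu$th terms of (2) for $\kappa=0$ and $1$. The resolvent identity gives

$$
G_0-G_1=G_0RPG_1=G_1RPG_0 .
$$

So $1+G_0RP$ is invertible, with inverse $1-G_1RP$, and

$$
G_1=G_0-G_0RP(1+G_0RP)^{-1}G_0 .
$$

Since $PG_0P=\bar g_\nu P$, this is the $\nu$th term of (17).

For the estimates, put $L=M^{1/2}\Omega M^{1/2}$, which is self-adjoint. Then $G_1=M^{-1/2}L(L-i\nu)^{-1}M^{-1/2}$, so $\|G_1\|\le\|M^{-1}\|$. In the same way $\|g_\nu\|\le1/\beta_{\min}$, and thus $\|\bar g_\nu R\|\le\eta$.

By part 1 of the Appendix,

$$
\|\langle D\rangle^mg_\nu\langle D\rangle^{-m-1}\|\le \frac{C_m}{1+|\nu|} .
$$

We also have $g_\nu^*=g_{-\nu}$, $R\in\mathcal S$, and $R(1+\bar g_\nu R)^{-1}P=RP-RPG_1RP$. Therefore the terms of (17), multiplied by $\langle D\rangle^m$ on both sides, are $O(\nu^{-2})$ in norm. Likewise, for $j\ge1$,

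$$
\bigl\|\langle D\rangle^m g_{r\nu}R(\bar g_\nu R)^jg_{r'\nu}\langle D\rangle^m\bigr\|\le\frac{C_m'\,\eta^{j-1}}{1+\nu^2}.
$$

Since $W$ in (24) is unitary, summing over $\nu$ and $j\ge k$ proves (b). ∎

Theorems 3(c,d) and 4 are proved in parts 3 and 4 of the Appendix.

## VII. Conclusions

We have computed the finite-time evolution of the nonlocal Luttinger model from a tanh temperature profile beyond perturbation theory. The result is in closed form for the plasmon energy density. For the fermion energy density it is an explicit convergent series. The solution also reveals effects outside the first-order and monotone settings of Ref. [2]: the initial state can become unstable, and a nonmonotone dispersion increases the steady current and slows the relaxation.

The closed form uses the tanh shape, whereas the Proposition and Theorems 1, 3(a,b) and 4 hold for all smooth steps of the class considered. We defined the state on the line by (2) and have not studied its approximation by finite systems. Long-range potentials and the counting statistics of heat remain open.

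## Appendix: Computational details

**1. Propagation bounds.** The operators $M^{\pm1}$ are bounded on every Sobolev space $H^m$, and $\Omega-\sigma D$ is smoothing. By induction, $\|f\|+\|A^mf\|$ is equivalent to the $H^m$ norm. Since $A$ is similar to a self-adjoint operator, $U(s)$ is uniformly bounded on $H^m$. For the same reason, $(A-i\nu)^{-1}$ has norm $O(1/|\nu|)$ on $H^m$, which gives the bound on $g_\nu$ used above.

All iterated commutators of $X$ with $A$ are bounded, because all derivatives of $\omega$ are bounded and $[X,M]\in\mathcal S$. By Duhamel's formula, the $j$-fold commutator of $X$ with $U(s)$ has norm $O(\langle s\rangle^j)$. Hence

$$
\|X^jU(s)f\|\le C_j\langle s\rangle^j\,\|\langle X\rangle^jf\|.
$$

These weighted norms and the Sobolev norms generate the Schwartz topology. Together with $U(s)^*=MU(-s)M^{-1}$, this proves fact 3. The argument also covers $U^0$, $U_a$ and $U_a^0$.

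**2. Growth of $\Phi$.** The function $\ell$ and each of its derivatives are bounded, uniformly in $\nu$. With $p=\operatorname{Re}z$, split the kernel of (26) as

$$
\bigl[\coth\alpha(z-k)-\tanh\alpha(p-k)\bigr]+\bigl[\tanh\alpha(p-k)+\tanh\alpha k\bigr].
$$

The first bracket is an exponentially decaying convolution kernel, with only Cauchy singularities on the edges of the strip. Its contribution is bounded up to the boundary, together with all $p$ derivatives.

The second bracket differs from $\mathrm{sgn}(p-k)+\mathrm{sgn}\,k$ by a function of $k$ with bounded $L^1$ norm. Its $p$ derivative is an integrable convolution kernel. Hence

$$
\log\Phi(z)=\frac{\alpha}{\pi i}\int_0^p\ell(k)\,dk+O(1),
$$

uniformly in $\nu$, and all derivatives of $\Theta_\nu$ are bounded. For fixed $\nu$ one has $\operatorname{Im}\ell(k)=O(1/|k|)$. Thus $\operatorname{Re}\log\Phi=O(\log(2+|p|))$, which gives the polynomial bounds.

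**3. Instability.** We have $M=(\beta+R)P+\beta(1-P)$ and $\beta+R=\frac12v^{-1}(\beta v^2+v^2\beta)v^{-1}$. So it suffices to find $f$ with $\operatorname{Re}\langle\beta f,v^2f\rangle<0$.

For Theorem 3(c), first consider the sharp functions

$$
\beta=\bar\beta+\Delta\,\mathrm{sgn}X,\qquad v^2=v_{\max}^2\Pi+v_{\min}^2(1-\Pi),
$$

where $\Delta=(\beta_{\max}-\beta_{\min})/2$ and $\Pi=\mathbf 1(|D|\le1)$. On the range of $\Pi$, the operator $\Pi\,\mathrm{sgn}X\,\Pi$ is the finite Hilbert transform, whose spectrum is $[-1,1]$ [13]. By the two-projection theorem [14], the pair $(\Pi,\mathrm{sgn}X)$ then decomposes into $2\times2$ blocks. In these blocks $\Pi=\mathrm{diag}(1,0)$, and $\mathrm{sgn}X$ comes arbitrarily close to any prescribed real reflection, up to a change of basis that commutes with $\Pi$.

In such a block, take $f=(v_{\min},v_{\max})$ and the reflection that sends $f$ to the direction of $-v^2f$. Then

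$$
\frac{\operatorname{Re}\langle\beta f,v^2f\rangle}{\|f\|\,\|v^2f\|}=\frac{2v_{\max}v_{\min}}{v_{\max}^2+v_{\min}^2}\,\bar\beta-\Delta ,
$$

which is negative exactly when $\eta>1$. Negativity persists in nearby blocks, so it holds for some $f\in L^2$.

Now $\tanh(X/\delta)\to\mathrm{sgn}X$ strongly as $\delta\to0$. The sharp $v^2$ is a strong limit of smooth even functions of $D$ that have the same extreme values and equal $1$ at large momenta. For the fixed vector $f$, negativity survives both approximations. This proves (c).

For (d), we may assume that $\beta_R/\beta_L\to\infty$, so that $\beta/\beta_R\to\theta_R$ in norm. Let $f_0\ge0$ be a bump function and $f_d(x)=f_0(x+d)$. Consider the $2\times2$ matrix of $\theta_Rv^2+v^2\theta_R$ in the vectors $f_0,f_d$. Its diagonal entries are $O(1)$ and $O(e^{-2d/\delta})$.

For large $d$ the supports are disjoint, and the off-diagonal entry is

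$$
\frac{2\lambda}{\pi}\int dx\,dx'\,f_0(x)\bigl[\theta_R(x)+\theta_R(x')\bigr]V(x-x')f_d(x') .
$$

For the potential (9), its modulus is at least $c\,e^{-\pi d/2a}$ with $c>0$. If $\delta<2a/\pi$, the determinant is negative for large $d$. The resulting negative direction persists at large finite $\beta_R/\beta_L$. ∎

**4. Proof of Theorem 4.** By (6), differentiating (3) in $x$ or $t$ removes the pole. For the $t$ derivative we also use that $N_{r,-r}$ is Schwartz, by (5). Both derivatives are therefore double oscillatory integrals with Schwartz amplitudes.

Expanding such an amplitude in Hermite functions writes it as a sum of products that converges absolutely in every seminorm. It thus suffices to estimate

$$
I_r[\varphi]=\int dp\,\varphi(p)\,e^{ipx-ir\omega(p)t}
$$

in terms of Schwartz seminorms of $\varphi$.

*(a)* Let $|x|\le ct$ and $t'\ge t$. At time $t'$, the derivative of the phase has modulus at least $(\inf\omega'-c)t'$. Repeated integration by parts gives $\partial_{t'}\delta O=O(t'^{-m})$ for all $m$. Integrating from $t$ to $\infty$ and using Theorem 1 proves the claim.

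*(b)* There are finitely many zeros, since they are simple and $\omega'\to1$ at infinity. Stationary phase gives

$$
I_r[\varphi]=\sqrt{2\pi/t}\sum_{j:\,r_j=r}\bigl[\varphi(p_j)+c_j/t\bigr]a_j+O(t^{-5/2}),
$$

with $c_j$ independent of $t$. Hence

$$
\partial_t\delta O=t^{-1}B_1(t)+t^{-2}B_2(t)+O(t^{-3}),
$$

where $B_1$ and $B_2$ are trigonometric polynomials with frequencies $\omega_j-\omega_k$. The constant term of $B_1$ vanishes, because $\delta O$ converges by Theorem 1. The other terms of $B_1$ are $-i(\omega_j-\omega_k)\,o\,N\,a_j\bar a_k$. Integrating from $t$ to $\infty$ gives (18), with $C(x)$ coming from the constant term of $B_2$.

*(c)* Put $x=v_0t+y(\gamma t)^{1/3}$ with $y\ge y_0$ and $t$ large. Since $\inf\omega'>-v_0$, one integration by parts gives $I_-=O(1/x)$.

For $I_+$, the derivative of the phase is $y(\gamma t)^{1/3}+t(v_0-\omega')$. Here $v_0-\omega'\ge c\min(p^2,1)$, and $\omega'$ is monotone on each side of $p=0$ near that point. For $y\ge1$, one integration by parts therefore gives $|I_+|\le Ct^{-1/3}/y$.

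For bounded $y$ and large $\Lambda$, the same step bounds the contribution of $|p|>\Lambda(\gamma t)^{-1/3}$ by $Ct^{-1/3}\Lambda^{-2}+O(1/t)$. In the remaining region we rescale $p$ and use $\omega=v_0p-\gamma p^3/3+O(p^5)$. This gives

$$
(\gamma t)^{1/3}I_+[\varphi]\to2\pi\,\mathrm{Ai}(y)\,\varphi(0),\qquad |I_\pm|\le \frac{C\,t^{-1/3}}{1+|y|}.
$$

The amplitude of $\partial_x\delta O$ is $-oK/4\pi^2$, and $K_{++}(0,0)=T_L-T_R$. It follows that

$$
(\gamma t)^{2/3}\,\partial_x\delta O\to-(T_L-T_R)\,o_{++}(0,0)\,\mathrm{Ai}(y)^2,
$$

with the integrable bound $C(1+|y|)^{-2}$. Finally, $\delta O\to0$ as $x\to+\infty$. Integrating from $x$ to $\infty$ and using dominated convergence proves (19). ∎
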